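\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title{Bases of multi-windowed exponentials on subsets of $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balls and triangles have no Riesz basis of exponentials. We show that they have orthonormal bases of windowed exponentials $\bigcup_{j=1}^q\{g_j(x)e^{2\pi i\langle\lambda,x\rangle}:\lambda\in\Lambda_j\}$ with finitely many windows, and Riesz bases with two windows. The same holds for every bounded set of positive measure whose boundary has upper box dimension less than $d$; in fact, such a set is a finite disjoint union of lattice tiles. More generally, a Jordan measurable set has a basis of windowed exponentials in which the $\Lambda_j$ are lattices if and only if it is measurably equidecomposable with a cube by translations. In the other direction, we construct compact sets of positive measure that have no Riesz basis for any finite collection of windows and any frequencies.
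\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ have finite positive Lebesgue measure $|\Omega|$, and write $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$. Finitely many non-zero {\it windows} $g_1,\dots,g_q\in L^2(\Omega)$ and countable sets $\Lambda_1,\dots,\Lambda_q\subset\R^d$ generate the system of {\it windowed exponentials}
\begin{equation}\label{system}
\bigcup_{j=1}^q\E(g_j,\Lambda_j),\qquad \E(g,\Lambda)=\{ge_\lambda:\lambda\in\Lambda\}.
\end{equation}
It is a {\it Riesz basis} for $L^2(\Omega)$ if it is complete and there are $A,B>0$ with
\begin{equation}\label{riesz}
A\|c\|_{\ell^2}^2\le\Big\|\sum_{j=1}^q\sum_{\lambda\in\Lambda_j}c(j,\lambda)\,g_je_\lambda\Big\|_{L^2(\Omega)}^2\le B\|c\|_{\ell^2}^2
\end{equation}
for all finitely supported $c$. When the only window is $\chi_\Omega$, we speak of a {\it Riesz basis of exponentials}. On the Fourier side, a basis of the form \eqref{system} is a stable scheme without redundancy for sampling functions with spectrum in $\Omega$ through $q$ filters.

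\medskip

Gabardo and Lai \cite{GL} determined which windows generate a frame on a bounded set, and asked whether every set of finite measure carries a frame of this type. Nitzan, Olevskii and Ulanovskii \cite{NOU} proved that it does, already with the window $\chi_\Omega$. The remaining question is whether the redundancy of a frame can be removed.

For one window this has been studied extensively. By \cite{GL}, the modulus of a single window must be bounded above and away from zero, so the question reduces to that for pure exponentials. Fuglede \cite{Fu} observed that a set which tiles by a lattice has an orthogonal basis of exponentials, and Lev and Matolcsi \cite{LM} proved that a convex body with such a basis must tile. Riesz bases of exponentials exist on finite unions of intervals \cite{KN}, on bounded multiple lattice tiles \cite{GrL1,K}, on Riemann measurable bounded remainder sets \cite{GrL2} and on zonotopes \cite{DeL}. The first set without one was found by Kozma, Nitzan and Olevskii \cite{KNO}. Very recently, Wan \cite{W} and Ortega-Cerd\`a \cite{O} showed that even the disk and the triangle have none, and the same is true of balls in all dimensions $d\ge2$ \cite{O}.

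\medskip

In this paper we show that on these domains the obstruction disappears once several windows are allowed. A measurable set $V$ is a {\it lattice tile} if $\sum_{\gamma\in\Gamma}\chi_V(x+\gamma)=1$ a.e.\ for some full-rank lattice $\Gamma$. In that case $\E(|V|^{-1/2}\chi_V,\Gamma^*)$ is an orthonormal basis for $L^2(V)$, where $\Gamma^*$ is the dual lattice. Partitions are always understood up to null sets.

\begin{theorem}\label{th1}
Let $\Omega\subset\R^d$ be a bounded set of positive measure whose boundary has upper box dimension less than $d$.

\smallskip
\noindent{\rm(i)} $\Omega$ can be partitioned into finitely many lattice tiles $\Omega_1,\dots,\Omega_q$. Hence, if $\Gamma_j$ are the corresponding lattices, $\bigcup_{j=1}^q\E(|\Omega_j|^{-1/2}\chi_{\Omega_j},\Gamma_j^*)$ is an orthonormal basis for $L^2(\Omega)$.

\smallskip
\noindent{\rm(ii)} There are a measurable set $W\subset\Omega$ and sets $\Lambda_1,\Lambda_2$ such that $\E(\chi_\Omega,\Lambda_1)\cup\E(\chi_W,\Lambda_2)$ is a Riesz basis for $L^2(\Omega)$.
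\end{theorem}

The theorem covers all convex bodies, all bounded Lipschitz domains, and many domains with fractal boundary. By the results just quoted, the number of windows in (ii) is the least possible for balls ($d\ge2$) and triangles.

Theorem \ref{th1} follows from a characterization, which is a counterpart for several windows of Fuglede's theorem on lattice spectra. Two measurable sets are {\it equidecomposable} if one has a finite measurable partition whose pieces can be translated to form a partition of the other. A set is {\it Jordan measurable} if it is bounded and its boundary is null.

\begin{theorem}\label{th2}
For a Jordan measurable set $\Omega\subset\R^d$ of positive measure, the following are equivalent.

\smallskip
\noindent{\rm(i)} $L^2(\Omega)$ has a Riesz basis \eqref{system} in which each $\Lambda_j$ is a translate of a lattice.

\noindent{\rm(ii)} $L^2(\Omega)$ has an orthonormal basis \eqref{system} in which each $\Lambda_j$ is a lattice.

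\noindent{\rm(iii)} $\Omega$ can be partitioned into finitely many lattice tiles.

\noindent{\rm(iv)} $\Omega$ is equidecomposable with a cube.

\smallskip
\noindent Each of these conditions implies the conclusion of Theorem \ref{th1}{\rm(ii)}.
\end{theorem}

For the disk, condition (iv) is the measurable form of Tarski's circle squaring problem. It was established, for all the sets in Theorem \ref{th1}, by Grabowski, M\'ath\'e and Pikhurko \cite{GMP}, following the work of Laczkovich \cite{La}. Equidecomposability was used earlier in the study of Riesz bases by Grepstad and Lev \cite{GrL2}, with translations coming from a single irrational rotation. Here many independent translations are needed, and we attach a separate lattice to each of them.

\medskip

In view of \cite{NOU}, one might hope that finitely many windows give a basis on every bounded set of positive measure. This is false, even when nothing is assumed about the windows or the frequencies.

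\begin{theorem}\label{th3}
For every $\alpha>0$ there is a $\Z^d$-periodic open set $U\subset\R^d$ with $|U\cap[0,1]^d|<\alpha$ and the following property. If $\Omega\subset\R^d\setminus U$ is a bounded set of positive measure, then $L^2(\Omega)$ has no Riesz basis of the form \eqref{system}, for any finite $q$.
\end{theorem}

In particular this applies to the compact set $[0,1]^d\setminus U$. The case $q=1$ recovers the existence theorem of \cite{KNO}. As in that paper, our proof translates an exponential series without changing the norm of its coefficients. The new difficulty is that the windows do not move with the series, and they may oscillate at every scale at which $\Omega$ does.

\medskip

Section 2 collects the known results that we use. Theorems \ref{th1} and \ref{th2} are proved in Section 3, and Theorem \ref{th3} in Section 4. Section 5 contains applications to sampling, to unions of sets with exponential bases, and to absolutely continuous measures.

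\section{Preliminaries}

Functions on $\Omega$ are extended by zero to $\R^d$, and identities between measurable functions hold almost everywhere. We write $\tau_tf(x)=f(x-t)$, and $\ee_1,\dots,\ee_d$ are the coordinate vectors. Cubes have sides parallel to the axes. The {\it cells of side $h$} are the cubes $h(a+[0,1)^d)$, $a\in\Z^d$. The upper Beurling density of $\Lambda$ is
$$
D^+(\Lambda)=\limsup_{r\to\infty}\,\sup_{x\in\R^d}r^{-d}\,\#\big(\Lambda\cap(x+[0,r]^d)\big).
$$

\begin{Prop}[{\cite[Proposition 2.5 and Theorem 3.2]{GL}}]\label{bessel}
Suppose that $|\Omega|<\infty$ and that the upper inequality in \eqref{riesz} holds. Then the number of points of $\Lambda_j$ in a unit cube is uniformly bounded, and $g_j\in L^\infty$ whenever $D^+(\Lambda_j)>0$.
\end{Prop}

We also use the classical Plancherel--P\'olya inequality: if the number of points of $\Lambda$ in a unit cube is uniformly bounded and $K$ is a bounded set, then $\|\sum_{\lambda\in\Lambda}c_\lambda e_\lambda\|_{L^2(K)}\le C\|c\|_{\ell^2}$.

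\begin{Prop}\label{multi}
Let $E$ be a bounded measurable set with $\sum_{\gamma\in\Gamma}\chi_E(x+\gamma)=k$ for a lattice $\Gamma$ and an integer $k\ge1$. Then $E$ can be partitioned into $k$ lattice tiles, and $L^2(E)$ has a Riesz basis of exponentials whose frequencies form $k$ translates of $\Gamma^*$.
\end{Prop}

For the first assertion, put the $j$-th point of each set $E\cap(x+\Gamma)$, in lexicographic order, into the $j$-th tile. The second is due to Grepstad and Lev \cite{GrL1} for Riemann measurable sets and to Kolountzakis \cite{K} in general.

Two results come from the theory of equidecompositions.

\begin{theorem}[\cite{GMP}]\label{gmp}
Two bounded subsets of $\R^d$ of the same positive measure, whose boundaries have upper box dimension less than $d$, are equidecomposable.
\end{theorem}

\begin{Lem}[{Marks and Unger \cite[Lemma 5.4]{MU}}]\label{round}
Let $r\ge2$, and let translations $\tau_1,\dots,\tau_r$ of a torus generate a free action of $\Z^r$. Let $w_1,\dots,w_r$ be real measurable functions such that $\sum_i(1-\tau_i)w_i$ is integer-valued. Then there are integer-valued measurable functions $f_i$ with
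$$
\sum_{i=1}^r(1-\tau_i)f_i=\sum_{i=1}^r(1-\tau_i)w_i,\qquad |f_i-w_i|\le C_r,
$$
where $C_r$ depends only on $r$.
\end{Lem}

In \cite{MU} this is stated for Borel flows on the graph that joins $x$ to $a\cdot x$ when $\|a\|_\infty=1$, with error at most $3^r$ on each edge. To obtain the form above, discard an invariant null set and replace each diagonal edge by a path of at most $r$ coordinate edges.

\medskip

Finally, we write $f\sim f'$ if
\begin{equation}\label{cob}
f-f'=\sum_i(1-\tau_{t_i})u_i
\end{equation}
for finitely many vectors $t_i$ and real, bounded, compactly supported measurable functions $u_i$. This is an equivalence relation. If $\Omega$ and $\Omega'$ are bounded and equidecomposable, then $\chi_\Omega\sim\chi_{\Omega'}$, with the $u_i$ equal to the indicators of the pieces.

\section{Orthonormal bases and Riesz bases}

Denote by
$$
\Pi_nf(x)=\sum_{k\in\Z^d}f(x+k/n)
$$
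the periodization of $f$ along $n^{-1}\Z^d$. If $\Pi_n\chi_\Omega$ were constant, Proposition \ref{multi} would apply to $\Omega$. Our plan is to remove from the interior of $\Omega$ a few small tiles, belonging to other lattices, whose periodizations reproduce the fluctuation of $\Pi_n\chi_\Omega$ exactly. The first lemma ensures that there is room for them. It is essential that $m$ does not depend on $\beta$.

\begin{Lem}\label{flow}
Let $\Omega$ be Jordan measurable with $\chi_\Omega\sim\chi_{[0,1)^d}$. There is an integer $m$ with the following property. For every $\beta>0$ and every integer $N\ge1$ there are a multiple $n$ of $N$, vectors $s_1,\dots,s_m$, each parallel to a coordinate axis, and $n^{-1}\Z^d$-periodic integer-valued measurable functions $f_i$ such that
\begin{equation}\label{eqflow}
\Pi_n\chi_\Omega=n^d+\sum_{i=1}^m(\tau_{s_i}f_i-f_i),\qquad 0\le f_i\le\beta n^d.
\end{equation}
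\end{Lem}

\begin{proof}
Write $\chi_\Omega-\chi_{[0,1)^d}$ in the form \eqref{cob}; integrating gives $|\Omega|=1$. Let $H$ be the subgroup of $\R$ generated by $1,\sqrt2,\sqrt3$ and the coordinates of the $t_i$. The group $H/(H\cap\mathbb Q)$ is finitely generated and torsion-free, so
$$
H=n_0^{-1}\Z\oplus\alpha_1\Z\oplus\dots\oplus\alpha_k\Z,
$$
where $n_0^{-1}\Z=H\cap\mathbb Q$ and $k\ge2$. List the $r=kd$ vectors $\alpha_l\ee_\nu$ as $v_1,\dots,v_r$, and put $\tau_i=\tau_{v_i}$ and $m=2r$.

Let $n$ be a multiple of $n_0N$. On the torus $\R^d/n^{-1}\Z^d$ the $\tau_i$ generate a free action of $\Z^r$, and each translation in \eqref{cob} acts as a monomial in the $\tau_i^{\pm1}$ that does not depend on $n$. Applying $\Pi_n$ to \eqref{cob} and telescoping these monomials, we get
$$
\varphi:=\Pi_n\chi_\Omega-n^d=\sum_{i=1}^r(1-\tau_i)w_i,\qquad\|w_i\|_\infty\le Cn^d,
$$
with $C$ independent of $n$. The function $\varphi$ is integer-valued. Moreover, $\Pi_n\chi_\Omega$ lies between the number of cells of side $1/n$ contained in $\Omega$ and the number of those meeting $\Omega$. Since $\Omega$ is Jordan measurable,
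\begin{equation}\label{jordan}
\|\varphi\|_\infty=o(n^d)\quad\text{as }n\to\infty.
\end{equation}

Fix an integer $L>4C/\beta$, and let $M_i=L^{-1}\sum_{l=0}^{L-1}\tau_i^l$ and $M=M_1\cdots M_r$. From $1-M=\sum_i(1-M_i)M_1\cdots M_{i-1}$ we obtain
$$
(1-M)\varphi=\sum_{i=1}^r(1-\tau_i)w_i',\qquad\|w_i'\|_\infty\le L\|\varphi\|_\infty .
$$
From $M_i(1-\tau_i)=L^{-1}(1-\tau_i^L)$ we obtain
$$
M\varphi=\sum_{i=1}^r(1-\tau_i^L)w_i'',\qquad\|w_i''\|_\infty\le Cn^d/L\le\beta n^d/4 .
$$
Put $f_{r+i}=\lfloor w_i''\rfloor$. Adding the two identities gives
$$
\varphi-\sum_{i=1}^r(1-\tau_i^L)f_{r+i}=\sum_{i=1}^r(1-\tau_i)\big(w_i'+LM_i(w_i''-f_{r+i})\big).
$$
The left side is integer-valued. By Lemma \ref{round}, it equals $\sum_{i\le r}(1-\tau_i)f_i$ for integer-valued $f_i$ with $\|f_i\|_\infty\le L\|\varphi\|_\infty+L+C_r$.

Set $s_i=v_i$ and $s_{r+i}=Lv_i$, so that $\varphi=\sum_{i\le m}(1-\tau_{s_i})f_i$. By \eqref{jordan}, $\|f_i\|_\infty\le\beta n^d/2$ for all $i\le m$ once $n$ is large. Replacing $f_i$ by $\|f_i\|_\infty-f_i$ gives \eqref{eqflow}.
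\end{proof}

We now realize each term of \eqref{eqflow} by a pair of lattice tiles. The tiles are chosen to be nested, which will be needed for the basis with two windows.

\begin{Prop}\label{decomp}
Let $\Omega$ be Jordan measurable with $\chi_\Omega\sim\chi_{[0,1)^d}$, and let $0$ be an interior point of $\Omega$. There are $\theta>0$, an integer $n$ and lattice tiles
$$
[-\theta/10,\theta/10]^d\supset V_1\supset V_2\supset\dots\supset V_{2m}
$$
such that the disjoint union $W=\bigcup_{l=1}^{2m}(V_l+l\theta\ee_1)$ is contained in $\Omega$, and $\Pi_n\chi_{\Omega\setminus W}$ is a positive constant.
\end{Prop}

\begin{proof}
Let $m$ be given by Lemma \ref{flow}. Choose $\theta$, the reciprocal of an integer, so small that $[-(2m+1)\theta,(2m+1)\theta]^d\subset\Omega$. Put $\rho=4^{-m}\theta/10$, and apply the lemma with $\beta=\rho^d$ and $N=1/\rho$. Then $\rho$ and $\theta$ belong to $n^{-1}\Z$.

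Fix $i\le m$, write $s_i=\sigma\ee_\nu$, and put $a=4^{m-i}\rho$. For an interval $J$, let
$$
R(J)=\{x\in\R^d:\ x_\nu\in J,\ \ x_\mu\in[-a,a)\text{ for }\mu\ne\nu\}.
$$
Choose $\ell\in[3a,4a)$ with $\ell-\sigma\in n^{-1}\Z$. The box $R([-2a,-a))$ is a union of at least $\rho^dn^d$ cells $I_1,I_2,\dots$ of side $1/n$. Since $0\le f_i\le\rho^dn^d$, its subset
$$
D=\bigcup_{k\ge1}\{x\in I_k:f_i(x)\ge k\}
$$
satisfies $\Pi_n\chi_D=f_i$. Let $X=R([-2a,\ell-2a))$, which contains $D$, and define
$$
V_{2i-1}=R([\ell-7a,3a)),\qquad V_{2i}=(X\setminus D)\cup(D+\ell\ee_\nu).
$$
The set $V_{2i-1}$ is a box, hence a lattice tile. The set $V_{2i}$ is obtained from the box $X$ by translating a part of it by an edge vector of $X$, so it tiles with the lattice spanned by the edges of $X$. Also
$$
[-4a,4a)^d\supset V_{2i-1}\supset V_{2i}\supset[-a,a)^d .
$$
As $a$ is divided by $4$ when $i$ increases by one, this gives the required inclusions.

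The sets $X$ and $V_{2i-1}+5a\ee_\nu$ partition $R([-2a,8a))$, which is a union of cells of side $1/n$. Hence $\Pi_n\chi_X+\Pi_n\chi_{V_{2i-1}}$ is constant. Since $\ell\ee_\nu-s_i\in n^{-1}\Z^d$, it follows that
$$
\Pi_n\chi_{V_{2i-1}}+\Pi_n\chi_{V_{2i}}=\text{const}+\tau_{s_i}f_i-f_i .
$$
Translation by $l\theta\ee_1$ does not change a periodization. Summing over $i$ and comparing with \eqref{eqflow}, we find that $\Pi_n\chi_\Omega-\Pi_n\chi_W$ is constant. We have $W\subset\Omega$ by the choice of $\theta$, and the constant is positive because $\Omega\setminus W$ contains a neighbourhood of $0$.
\end{proof}

The next lemma adapts the method by which Kozma and Nitzan \cite{KN} combine Riesz bases of nested sets.

\begin{Lem}\label{stack}
The set $W$ in Proposition \ref{decomp} has a Riesz basis of exponentials.
\end{Lem}

\begin{proof}
Let $V_l$ tile with the lattice $\Gamma_l$, and fix distinct unimodular numbers $z_1,\dots,z_{2m}$. For $\lambda\in\Gamma_l^*$ choose $\delta_\lambda\in[0,1/\theta)$ so that $\lambda'=\lambda+\delta_\lambda\ee_1$ satisfies $e_{\lambda'}(\theta\ee_1)=z_l$. Expand $e^{2\pi i\delta_\lambda x_1}$ in a power series. Since the $e_\lambda$ are orthogonal on $V_l$ and $|x_1|\le\theta/10$ there,
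$$
\Big\|\sum c_\lambda(e_{\lambda'}-e_\lambda)\Big\|_{L^2(V_l)}\le(e^{\pi/5}-1)\Big\|\sum c_\lambda e_\lambda\Big\|_{L^2(V_l)} .
$$
As $e^{\pi/5}-1<1$, the set $\Sigma_l=\{\lambda':\lambda\in\Gamma_l^*\}$ gives a Riesz basis of exponentials for $L^2(V_l)$. The sets $\Sigma_l$ are disjoint, and we claim that their union gives a Riesz basis for $L^2(W)$.

Identify $L^2(W)$ with $\bigoplus_kL^2(V_k)$. For $c\in\bigoplus_l\ell^2(\Sigma_l)$ put $F_l=\sum_{\lambda\in\Sigma_l}c_\lambda e_\lambda$. We must show that
$$
Tc=\Big(\sum_{l=1}^{2m}z_l^k\,F_l|_{V_k}\Big)_{k=1}^{2m}
$$
defines an isomorphism. The leading principal minors of the Vandermonde matrix $(z_l^k)_{k,l}$ are non-zero. So it is the product of an invertible lower triangular matrix $(a_{kj})$ and an invertible upper triangular matrix $(b_{jl})$. Since $V_k\subset V_j$ for $j\le k$, we can factor $T=T_1T_2$, where
$$
(T_2c)_j=\sum_{l\ge j}b_{jl}F_l|_{V_j},\qquad (T_1\phi)_k=\sum_{j\le k}a_{kj}\phi_j|_{V_k}.
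$$
Both are triangular matrices of bounded operators, by the Plancherel--P\'olya inequality in the case of $T_2$. Their diagonal entries are invertible, and therefore so is $T$.
\end{proof}

The last ingredient goes in the converse direction.

\begin{Lem}\label{converse}
Let $\Omega$ be bounded, and suppose that $L^2(\Omega)$ has a Riesz basis \eqref{system} in which each $\Lambda_j$ is a translate of a lattice. Then $\chi_\Omega\sim\chi_Q$ for a cube $Q$.
\end{Lem}

\begin{proof}
After multiplying the windows by exponentials, we may assume that $\Lambda_j=\Gamma_j^*$ for lattices $\Gamma_j$. The windows are bounded by Proposition \ref{bessel}. Choose disjoint fundamental parallelepipeds $P_j$ of the $\Gamma_j$, and let $P$ be their union. On $L^2(\R^d)$ consider the operator
$$
T=\sum_{j=1}^q\sum_{\gamma\in\Gamma_j}g_j\chi_{P_j+\gamma}\,\tau_\gamma=\sum_{t\in F}a_t\tau_t .
$$
Here $F$ is finite and the $a_t$ are bounded and compactly supported. The operator $T$ vanishes on $L^2(P)^\perp$ and takes $\chi_{P_j}e_\lambda$ to $g_je_\lambda$ for $\lambda\in\Gamma_j^*$. So it maps $L^2(P)$ isomorphically onto $L^2(\Omega)$. Let $S$ be the inverse, extended by zero on $L^2(\Omega)^\perp$. Then $TS$ and $ST$ are the multiplications by $\chi_\Omega$ and $\chi_P$.

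For any finite sum $X=\sum b_t\tau_t$ with $b_t\in L^\infty$ we have
\begin{equation}\label{coef}
\|b_t\|_\infty\le\|X\|,
\end{equation}
because $\chi_IX\chi_{I-t}=\chi_Ib_t\tau_t$ for every sufficiently small cube $I$. Choose polynomials $p_k$ converging uniformly to $1/x$ on the spectrum of $T^*T|_{L^2(P)}$. The operators $S_k=p_k(T^*T)T^*$ are finite sums of this type, and they converge to $S$ in norm. By \eqref{coef}, the coefficient of $\tau_t$ in $S_k$ converges in $L^\infty$ to a function $b_t$, and the coefficients of $\tau_0$ in $TS_k$ and $S_kT$ converge to $\chi_\Omega$ and $\chi_P$. With $u_t=a_t\cdot(\tau_tb_{-t})$, this means that
$$
\chi_\Omega=\sum_{t\in F}u_t,\qquad\chi_P=\sum_{t\in F}\tau_{-t}u_t .
$$
Taking real parts gives $\chi_\Omega\sim\chi_P$, and $P$ is equidecomposable with a cube by Theorem \ref{gmp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Clearly (iii) implies (ii), and (ii) implies (i). A bounded lattice tile is equidecomposable with a fundamental parallelepiped of its lattice, and a finite disjoint union of parallelepipeds is equidecomposable with a cube by Theorem \ref{gmp}. So (iii) implies (iv).

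Now assume (i) or (iv). Then $\chi_\Omega\sim\chi_Q$ for a cube $Q$, by Lemma \ref{converse} in the first case. All the assertions are invariant under dilations and translations of $\Omega$, so we may assume that the hypotheses of Proposition \ref{decomp} hold. The resulting set $W$ is a disjoint union of $2m$ lattice tiles, and $E=\Omega\setminus W$ is a finite disjoint union of lattice tiles by Proposition \ref{multi}. This proves (iii).

By Proposition \ref{multi} and Lemma \ref{stack}, $L^2(E)$ and $L^2(W)$ have Riesz bases of exponentials, say with frequency sets $\Lambda_1$ and $\Lambda_2$. The synthesis operator of $\E(\chi_\Omega,\Lambda_1)\cup\E(\chi_W,\Lambda_2)$, from $\ell^2(\Lambda_1)\oplus\ell^2(\Lambda_2)$ to $L^2(E)\oplus L^2(W)$, is bounded and triangular with invertible diagonal entries. Hence this system is a Riesz basis for $L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
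The set $\Omega$ is Jordan measurable, and it is equidecomposable with a cube by Theorem \ref{gmp}. Apply Theorem \ref{th2}.
\end{proof}

\begin{Rem}
The tiles we obtain are only known to be measurable, and some irregularity cannot be avoided. For instance, a triangle has no finite partition into polygonal lattice tiles, since the Hadwiger--Glur invariants \cite{HG} are additive and vanish on such tiles but not on a triangle.
\end{Rem}

\section{Sets with no basis}

The proof of Theorem \ref{th3} runs as follows. We expand a function supported in a small cell as $\sum g_jF_j$, where $F_j$ has frequencies in $\Lambda_j$. By \eqref{riesz}, the norm of $\sum g_j\,\tau_sF_j$ is bounded below for all $s$. To contradict this, we look for a small shift $s$ that moves the peaks of the $F_j$ into holes of $\Omega$, and that changes the windows very little on the rest of the mass. The second requirement is met by an average small shift. We therefore need holes for which the shifts meeting the first requirement are well distributed.

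\begin{Lem}\label{holes}
Let $0<\varepsilon\le1/2$ and $u=\varepsilon^{-d}\chi_{[0,\varepsilon)^d}$. There are an integer $p\ge1$ and an $\varepsilon\Z^d$-periodic union $U_\varepsilon$ of cells of side $h=\varepsilon/p$, of density at most $2\varepsilon$, with the following property. For every cell $I$ of side $h$ and every positive Borel measure $\sigma$ of mass at most $1$, there are Borel sets $Y\supset I$ and $Z$, and a bounded function $v\ge0$ vanishing outside $[0,\varepsilon)^d$, such that

\smallskip
\noindent{\rm(a)} $Y+s\subset U_\varepsilon$ whenever $v(s)>0$;

\noindent{\rm(b)} $\sigma(Z)\le\varepsilon$ and $|\int v-1|\le\varepsilon$;

\noindent{\rm(c)} $\|\sigma'*(v-u)\|_{L^2}\le\varepsilon$ for every complex measure $\sigma'$ carried by $\R^d\setminus(Y\cup Z)$ with $|\sigma'|\le\sigma$.
\end{Lem}

\begin{proof}
Let $L=\lceil1/\varepsilon\rceil$. Choose $1=\eta_0>\eta_1>\dots>\eta_L>0$ successively so that, with $m_i=2^d(1+1/\eta_i)$,
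$$
3^dm_i^2\,\varepsilon^{-2m_i-d}\,\eta_{i+1}\le\varepsilon^2/2 .
$$
Put $m=m_L$, and choose $\kappa>0$ with $3\kappa\varepsilon^{-2m-d}\le\varepsilon^2/2$.

Let $G=(\Z/p\Z)^d$. For large $p$ there is a set $H\subset G$ such that
\begin{equation}\label{random}
\big|\#\{a\in J:\ X+a\subset H\}-\varepsilon^{\#X}\,\#J\big|\le\kappa p^d
\end{equation}
for all $X\subset G$ with $\#X\le2m$ and all products of intervals $J\subset\{0,\dots,p-1\}^d$. Indeed, put each element of $G$ into $H$ independently with probability $\varepsilon$. The count in \eqref{random} has mean $\varepsilon^{\#X}\#J$, and it changes by at most $2m$ when one element is added to or removed from $H$. By the bounded differences inequality \cite{Mc}, \eqref{random} fails with probability at most $2\exp(-\kappa^2p^d/(2m^2))$, while the number of pairs $(X,J)$ is polynomial in $p$.

For $b\in G$, the {\it class} $C_b$ is the union of the cells $h(a+[0,1)^d)$ with $a\equiv b\pmod p$. Let $U_\varepsilon=\bigcup_{b\in H}C_b$. By \eqref{random}, its density is at most $\varepsilon+\kappa\le2\varepsilon$.

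Now let $I$ and $\sigma$ be given. For some $0\le i<L$, the union $Z$ of the classes with $\eta_{i+1}<\sigma(C_b)\le\eta_i$ has measure $\sigma(Z)\le1/L\le\varepsilon$. Let $Y$ be the union of the classes with $\sigma(C_b)>\eta_i$ and of the class containing $I$. Put
$$
X=\{b\in G:C_b\subset Y\}+\{0,1\}^d,
$$
so that $\#X\le m_i$. For $a\in\Z^d$, let $w(a)=\varepsilon^{-\#X}$ if $X+a\subset H$, and $w(a)=0$ otherwise. Define $v(s)=w(\lfloor s/h\rfloor)\,u(s)$, the integer part being taken in each coordinate. Then (a) holds by the definition of $X$. By \eqref{random}, $|\int v-1|\le\kappa\varepsilon^{-m}\le\varepsilon$, which gives (b).

To prove (c), let $\psi=v-u$ and $\Psi(z)=\int\psi(s)\psi(s+z)\,ds$. We have $|\Psi|\le\varepsilon^{-2m_i-d}$ everywhere. For $n\in\Z^d$,
$$
\Psi(hn)=\varepsilon^{-d}p^{-d}\sum_{a\in J_n}(w(a)-1)(w(a+n)-1),
$$
where $J_n$ consists of those $a$ for which both $a$ and $a+n$ lie in $\{0,\dots,p-1\}^d$. If $n\notin X-X$ modulo $p$, then $X$ and $X+n$ are disjoint. Expanding the product and applying \eqref{random} to $X$, $X+n$ and their union, we get
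\begin{equation}\label{corr}
|\Psi(hn)|\le3\kappa\varepsilon^{-2m-d}\le\varepsilon^2/2 .
\end{equation}
Let $y$ and $y'$ lie in the cells with indices $a$ and $a'$. Since $\psi$ is constant on cells, $\Psi(y-y')$ is a convex combination of the values $\Psi(hn)$ with $n\in a-a'+\{-1,0,1\}^d$. So, for fixed $y$, \eqref{corr} gives $|\Psi(y-y')|\le\varepsilon^2/2$ unless $y'$ lies in one of at most $3^dm_i^2$ classes. Every class has $|\sigma'|$-measure at most $\eta_{i+1}$. Therefore
\begin{align*}
\|\sigma'*\psi\|_{L^2}^2&\le\iint|\Psi(y-y')|\,d|\sigma'|(y)\,d|\sigma'|(y')\\
&\le\varepsilon^2/2+3^dm_i^2\,\varepsilon^{-2m_i-d}\eta_{i+1}\le\varepsilon^2.\qedhere
\end{align*}
\end{proof}

Suppose that \eqref{system} is a Riesz basis for $L^2(\Omega)$. Let $Tc=\sum c(j,\lambda)g_je_\lambda$, regarded as an operator from $\ell^2$ to $L^2(\R^d)$, and let $S=(T^*T)^{-1}T^*$. Then $TSf=\chi_\Omega f$. Let $P_M$ be the projection of $\ell^2$ onto the coordinates with $\lambda\in[-M,M]^d$, and let $Q_M$ be the projection of $L^2(\R^d)$ onto the functions with Fourier transform supported in $[-M,M]^d$. The following lemma says that $S$ almost preserves frequencies. Estimates of this kind underlie the density theorems of \cite{Lan,GR}.

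\begin{Lem}\label{local}
In the Hilbert--Schmidt norm, $\|P_MS-SQ_M\|_{HS}^2=o(M^d)$ as $M\to\infty$.
\end{Lem}

\begin{proof}
Let $X=Q_MT-TP_M$. Summing over the coordinate vectors of $\ell^2$ gives
$$
\|X\|_{HS}^2=\sum_{j=1}^q\int|\widehat{g_j}(\xi)|^2\,n_{j,M}(\xi)\,d\xi,
$$
where $n_{j,M}(\xi)$ is the number of $\lambda\in\Lambda_j$ such that exactly one of $\lambda$ and $\lambda+\xi$ lies in $[-M,M]^d$. By Proposition \ref{bessel}, $M^{-d}n_{j,M}(\xi)$ is uniformly bounded for $M\ge1$ and tends to $0$ for each $\xi$. Hence $\|X\|_{HS}^2=o(M^d)$ by dominated convergence. With $G=T^*T$ we have $GP_M-P_MG=X^*T-T^*X$, and so
$$
P_MS-SQ_M=G^{-1}(X^*T-T^*X)G^{-1}T^*-G^{-1}X^* .
$$
Since $T$ and $G^{-1}$ are bounded, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Choose $k_0\ge1$ with $2^{2-k_0}<\alpha$, and let $U$ be the union of the interiors of the sets $U_\varepsilon$ for $\varepsilon=2^{-k}$, $k\ge k_0$. Then $U$ is open and $\Z^d$-periodic, and $|U\cap[0,1]^d|<\alpha$.

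Suppose that $\Omega\subset\R^d\setminus U$ is bounded, that $|\Omega|>0$, and that \eqref{system} is a Riesz basis for $L^2(\Omega)$. The windows vanish a.e.\ on each $U_\varepsilon$. Let $J=\{j:D^+(\Lambda_j)>0\}$. The windows $g_j$ with $j\in J$ are bounded, by Proposition \ref{bessel}.

Fix $R\ge1$. For $\varepsilon=2^{-k}$, take $h\le\varepsilon$ from Lemma \ref{holes} and put $M=R/h$. Below, $I$ runs over the $O(h^{-d})$ cells of side $h$ that meet $\Omega$. Constants $C$ depend only on $\Omega$ and the basis, and $o(1)$ refers to $k\to\infty$ with $R$ fixed.

\medskip
\noindent{\it Step 1: expansions of the cells.} The functions $f_I=h^{-d/2}\chi_I$ are orthonormal. Put $c_I=Sf_I$. Since $Tc_I=\chi_\Omega f_I$, \eqref{riesz} gives
\begin{equation}\label{lower}
h^d\sum_I\|c_I\|^2\ge|\Omega|/B .
\end{equation}
Let $c_I'$ be obtained from $c_I$ by keeping only the coordinates with $j\in J$ and $\lambda\in[-M,M]^d$. The quantity $t(R)=\|(1-Q_M)f_I\|^2$ depends only on $R$, and it tends to $0$ as $R\to\infty$. By Lemma \ref{local},
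$$
h^d\sum_I\|(1-P_M)c_I\|^2\le Ct(R)+2h^d\|P_MS-SQ_M\|_{HS}^2=Ct(R)+o(1).
$$
There are only $o(M^d)$ coordinates with $j\notin J$ and $\lambda\in[-M,M]^d$, and each contributes at most $\|S\|^2$ to $\sum_I\|c_I\|^2$. Thus
\begin{equation}\label{trunc}
h^d\sum_I\|c_I-c_I'\|^2\le Ct(R)+o(1).
\end{equation}
Put $F_{j,I}=\sum_\lambda c_I'(j,\lambda)e_\lambda$ and $\Phi_I=\sum_{j\in J}|F_{j,I}|^2$. For fixed $j$ and $y$, the number $F_{j,I}(y)$ is the inner product of $Sf_I$ with a vector that does not depend on $I$ and has squared norm at most $CM^d$. Bessel's inequality for the $f_I$ therefore gives
\begin{equation}\label{spread}
h^d\sum_I\Phi_I(y)\le CR^d,\qquad y\in\R^d .
\end{equation}

\medskip
\noindent{\it Step 2: shifting one expansion.} Let $u$ be as in Lemma \ref{holes}, and define
$$
\Delta(y,s)=\sum_{j\in J}|g_j(y+s)-g_j(y)|^2,\qquad\omega(y)=\int\Delta(y,s)u(s)\,ds .
$$
By the continuity of translation in $L^2$, $\|\omega\|_{L^1}=o(1)$. We claim that for every $I$,
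\begin{equation}\label{key}
\|c_I'\|^2\le C\Big(\|c_I-c_I'\|^2+\varepsilon+\int\omega\,\Phi_I\,dy\Big).
\end{equation}

Let $K$ be a cube containing $\Omega-[0,1]^d$, so that $\Delta(y,s)=0$ for $y\notin K$ and $s\in[0,1]^d$. By the Plancherel--P\'olya inequality, $\int_K\Phi_I\le C_0$, where $C_0>0$ depends only on $\Omega$ and the basis. Apply Lemma \ref{holes} to $I$ and $d\sigma=C_0^{-1}\chi_K\Phi_I\,dy$, obtaining $Y$, $Z$ and $v$.

The lower inequality in \eqref{riesz}, for the coefficients $c_I'(j,\lambda)e_\lambda(-s)$, reads
$$
A\|c_I'\|^2\le\int\Big|\sum_{j\in J}g_j(y+s)F_{j,I}(y)\Big|^2dy .
$$
Suppose that $v(s)>0$. By (a), the integrand vanishes a.e.\ on $Y$. Everywhere it is at most $2|Tc_I'(y)|^2+2\Delta(y,s)\Phi_I(y)$. Outside $Y$ we have $Tc_I'=T(c_I'-c_I)$, because $Tc_I$ vanishes outside $I\subset Y$. Let $\sigma_0$ be the restriction of $\sigma$ to $\R^d\setminus(Y\cup Z)$. Since $\Delta$ is bounded and $\sigma(Z)\le\varepsilon$,
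$$
A\|c_I'\|^2\le2B\|c_I-c_I'\|^2+C\varepsilon+2C_0\int\Delta(y,s)\,d\sigma_0(y).
$$
Integrate this against $v(s)\,ds$, whose mass lies in $[1/2,3/2]$, and write $v=u+\psi$ in the last term. The contribution of $u$ is at most $2\int\omega\Phi_I$. For the contribution of $\psi$, expanding the squares gives
\begin{multline*}
\iint\Delta(y,s)\psi(s)\,d\sigma_0(y)\,ds=\sum_{j\in J}\Big[\int|g_j|^2\,(\sigma_0*\psi)\,dx\\
-2\operatorname{Re}\int g_j\,\big((\overline{g_j}\sigma_0)*\psi\big)\,dx+\int\psi\,ds\int|g_j|^2d\sigma_0\Big].
\end{multline*}
These windows are bounded and have bounded support. So the first two terms are $O(\varepsilon)$ by (c) and the Cauchy--Schwarz inequality, and the third is $O(\varepsilon)$ by (b). This proves \eqref{key}.

\medskip
\noindent{\it Step 3: conclusion.} We have $\|c_I\|^2=\|c_I'\|^2+\|c_I-c_I'\|^2$. Summing \eqref{key} over $I$ and using \eqref{lower}, \eqref{trunc} and \eqref{spread}, we obtain
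$$
|\Omega|/B\le C\big(t(R)+\varepsilon+R^d\|\omega\|_{L^1}\big)+o(1).
$$
Letting $k\to\infty$ and then $R\to\infty$ gives $|\Omega|=0$, a contradiction.
\end{proof}

\begin{Rem}
Two questions remain open. The sets in Theorem \ref{th3} have boundary of positive measure, and we do not know whether every Jordan measurable set of positive measure has a Riesz basis \eqref{system} when the $\Lambda_j$ are unrestricted. Nor do we know the least number of windows in an orthonormal basis for the disk.
\end{Rem}

\section{Some applications}

\noindent{\it (I) Sampling and bases of translates}

\smallskip
Let $PW_\Omega$ be the space of functions in $L^2(\R^d)$ whose Fourier transform vanishes outside $\Omega$. Theorem \ref{th1} gives an exact analogue of Shannon's sampling formula, with finitely many channels, for spectra such as the ball.

\begin{Cor}
Let $\Omega$ be as in Theorem \ref{th1}. There are $\psi_1,\dots,\psi_q\in PW_\Omega$ and lattices $\Lambda_1,\dots,\Lambda_q$, whose densities add up to $|\Omega|$, such that $F\mapsto\big((F*\psi_j)(\lambda)\big)_{j\le q,\,\lambda\in\Lambda_j}$ is a unitary map of $PW_\Omega$ onto $\ell^2$, and
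$$
F(x)=\sum_{j=1}^q\sum_{\lambda\in\Lambda_j}(F*\psi_j)(\lambda)\,\psi_j(x-\lambda),\qquad F\in PW_\Omega .
$$
\end{Cor}

\begin{proof}
Take $\widehat{\psi_j}=|\Omega_j|^{-1/2}\chi_{\Omega_j}$ and $\Lambda_j=\Gamma_j^*$, which has density $|\Omega_j|$. By Theorem \ref{th1}(i), the functions $\tau_\lambda\psi_j$ form an orthonormal basis for $PW_\Omega$. Since $\widehat{\psi_j}$ is real, $\langle F,\tau_\lambda\psi_j\rangle=(F*\psi_j)(\lambda)$.
\end{proof}

The total sampling rate is thus exactly Landau's critical density \cite{Lan}. In the same way, Theorem \ref{th1}(ii) shows that samples of $F$ itself and of one filtered copy of $F$ give an isomorphism of $PW_\Omega$ onto $\ell^2$. For the sets in Theorem \ref{th3}, by contrast, $PW_\Omega$ has no Riesz basis consisting of translates of finitely many functions.

\medskip
\noindent{\it (II) Unions of sets with exponential bases}

\smallskip
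The construction in \cite{KN} builds a basis for a union of intervals out of bases for simpler sets. No such principle holds for general unions.

\begin{Cor}
There are two disjoint bounded subsets of $\R^2$, each with a Riesz basis of exponentials, whose union has none. There are also finitely many disjoint bounded subsets of $\R^2$, each with an orthogonal basis of exponentials, whose union has no Riesz basis of exponentials.
\end{Cor}

\begin{proof}
The disk has no Riesz basis of exponentials \cite{O,W}. Split it into the sets $E$ and $W$ from the proof of Theorem \ref{th2}, or into the tiles of Theorem \ref{th1}(i).
\end{proof}

\medskip
\noindent{\it (III) Absolutely continuous measures}

\smallskip
An absolutely continuous measure can have an orthogonal basis of exponentials only if its density is constant on the set where it is positive \cite{DuL}. With finitely many windows, only that set matters.

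\begin{Cor}
Let $\varphi\ge0$ be integrable and let $\Omega=\{\varphi>0\}$. If $\Omega$ is as in Theorem \ref{th1}, then $L^2(\varphi\,dx)$ has an orthonormal basis of the form \eqref{system}, and a Riesz basis of this form with two windows. If $\Omega$ is as in Theorem \ref{th3}, it has no Riesz basis of this form.
\end{Cor}

\begin{proof}
As in \cite[Section 5]{GL}, multiplication by $\sqrt\varphi$ is a unitary map of $L^2(\varphi\,dx)$ onto $L^2(\Omega)$, and it takes $\E(g,\Lambda)$ to $\E(g\sqrt\varphi,\Lambda)$.
\end{proof}

\begin{thebibliography}{GMP}

\bibitem[DeL]{DeL} A. Debernardi and N. Lev, {\it Riesz bases of exponentials for convex polytopes with symmetric faces}, J. Eur. Math. Soc. 24 (2022), 3017--3029.

\bibitem[DuL]{DuL} D. E. Dutkay and C.-K. Lai, {\it Uniformity of measures with Fourier frames}, Adv. Math. 252 (2014), 684--707.

\bibitem[Fu]{Fu} B. Fuglede, {\it Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

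\bibitem[GL]{GL} J.-P. Gabardo and C.-K. Lai, {\it Frames of multi-windowed exponentials on subsets of $\R^d$}, Appl. Comput. Harmon. Anal. 36 (2014), 461--472.

\bibitem[GMP]{GMP} \L. Grabowski, A. M\'ath\'e and O. Pikhurko, {\it Measurable circle squaring}, Ann. of Math. 185 (2017), 671--710.

\bibitem[GrL1]{GrL1} S. Grepstad and N. Lev, {\it Multi-tiling and Riesz bases}, Adv. Math. 252 (2014), 1--6.

\bibitem[GrL2]{GrL2} S. Grepstad and N. Lev, {\it Riesz bases, Meyer's quasicrystals, and bounded remainder sets}, Trans. Amer. Math. Soc. 370 (2018), 4273--4298.

\bibitem[GR]{GR} K. Gr\"ochenig and H. Razafinjatovo, {\it On Landau's necessary density conditions for sampling and interpolation of band-limited functions}, J. London Math. Soc. 54 (1996), 557--565.

\bibitem[HG]{HG} H. Hadwiger and P. Glur, {\it Zerlegungsgleichheit ebener Polygone}, Elem. Math. 6 (1951), 97--106.

\bibitem[K]{K} M. N. Kolountzakis, {\it Multiple lattice tiles and Riesz bases of exponentials}, Proc. Amer. Math. Soc. 143 (2015), 741--747.

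\bibitem[KN]{KN} G. Kozma and S. Nitzan, {\it Combining Riesz bases}, Invent. Math. 199 (2015), 267--285.

\bibitem[KNO]{KNO} G. Kozma, S. Nitzan and A. Olevskii, {\it A set with no Riesz basis of exponentials}, Rev. Mat. Iberoam. 39 (2023), 2007--2016.

\bibitem[La]{La} M. Laczkovich, {\it Decomposition of sets with small boundary}, J. London Math. Soc. 46 (1992), 58--64.

\bibitem[Lan]{Lan} H. J. Landau, {\it Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967), 37--52.

\bibitem[LM]{LM} N. Lev and M. Matolcsi, {\it The Fuglede conjecture for convex domains is true in all dimensions}, Acta Math. 228 (2022), 385--420.

\bibitem[MU]{MU} A. S. Marks and S. T. Unger, {\it Borel circle squaring}, Ann. of Math. 186 (2017), 581--605.

\bibitem[Mc]{Mc} C. McDiarmid, {\it On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge Univ. Press, 1989, 148--188.

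\bibitem[NOU]{NOU} S. Nitzan, A. Olevskii and A. Ulanovskii, {\it Exponential frames on unbounded sets}, Proc. Amer. Math. Soc. 144 (2016), 109--118.

\bibitem[O]{O} J. Ortega-Cerd\`a, {\it There are no Riesz bases of exponentials in balls and triangles}, preprint (2026), arXiv:2609.18426.

\bibitem[W]{W} Z. Wan, {\it Sets with no Riesz bases of exponentials}, preprint (2026), arXiv:2609.16674.

\end{thebibliography}

\end{document}
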